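\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{proof}{\par\noindent\textbf{Proof}\hspace{1em}}{\hfill$\Box$\par\medskip}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{\bf On the symplectic rank of parapolar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\noindent\texttt{Keywords:} parapolar space, Mazzocca-Melone axioms, strongly regular graph, free construction.\\ \texttt{MSC Code:} 51E24, 51A45, 05E30}

\begin{abstract}
We prove a theorem of Feit-Higman type for parapolar spaces. If a finite locally connected parapolar space is not a polar space, and its symplecta are mutually isomorphic, then their rank is at most $18$. No further incidence axiom and no group action is assumed. Finiteness is essential: every non-singular quadric containing lines is the symplecton of a proper strong parapolar space of diameter $2$ with a rank $3$ automorphism group. As a consequence, for $d\geq32$, the first two Mazzocca-Melone axioms for $d$-dimensional split quadrics have a proper model in a finite-dimensional projective space if and only if the field is infinite.
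\end{abstract}

\section{Introduction}
\subsection{General context of the results}
Zak \cite{Zak} showed that there are four complex Severi varieties. Two general points of such a variety lie on a quadric of dimension $d=1,2,4$ or $8$ contained in it. Schillewaert and Van Maldeghem \cite{SVM} recovered these varieties over every field from three axioms going back to Mazzocca and Melone \cite{MM}. Two of the axioms describe how the quadrics join points and meet each other, and the third bounds the dimension of the tangent spaces. With De Schepper \cite{DSV} they later extended the result to non-split quadrics. In both theorems, quadrics containing lines occur only for $d\leq8$.

The first two axioms are a projective version of those of a \emph{parapolar space}. This notion originates in work of Cooperstein \cite{Coop}, and describes the exceptional buildings by their points, their lines and a family of convex polar spaces, the \emph{symplecta} or \emph{symps}. Here too the familiar examples stop early: the geometries $\mathsf{E}_{6,1}$, $\mathsf{E}_{7,7}$ and $\mathsf{E}_{8,8}$ have symps of rank $5$, $6$ and $7$. There are far-reaching classifications by Cohen \& Cooperstein \cite{CC}, Kasikova \& Shult \cite{KS}, Shult \cite{Hair}, and De Schepper, Schillewaert, Van Maldeghem \& Victoor \cite{Lac}; see also \cite{Imb,Shult}. Each of them adds a hypothesis on the mutual position of points, lines or symps. The local recognition theorems of \cite{Loc} prescribe the residues instead.

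This leaves the question whether the basic axioms by themselves force the series to stop. To our knowledge, no bound on the rank was known without an extra hypothesis of this kind, even for finite spaces. Nor was a proper locally connected example known whose symps have a common finite rank greater than $7$. (For symps of infinite rank, see Jansen \& Van Maldeghem \cite{JVM}.)

\subsection{Finite and infinite parapolar spaces}
The answer runs parallel to the theory of generalized polygons. Finite thick generalized $n$-gons have $n\leq8$ by Feit \& Higman \cite{FH}, while infinite ones exist for all $n$ by Tits \cite{TitsFree}.

\begin{itemize}
\item\textbf{Finite spaces.} We show that the common rank of isomorphic symps is bounded by an absolute constant. Successive residues give a tower of strongly regular graphs, in which the number of symps is roughly squared at each step. This is a counting counterpart of the iteration used by Russo \cite{Russo} for varieties with quadratic entry locus. By a divisibility condition familiar from Neumaier's work \cite{Neu}, the difference $n$ of the two non-principal eigenvalues of the top graph divides the value of a quintic polynomial. The new step is to run the tower \emph{backwards modulo $n$}. After three steps, $n$ divides a non-zero integer of degree $5$ in the size of a residue, whereas $n$ grows like the eighth power of that size.

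\item\textbf{Infinite spaces.} We show that all ranks occur. We adapt the free constructions of Hall \cite{Hall} and Tits \cite{TitsFree} to sets of quadrics, using pairs of hyperplanes as provisional symps. Over an infinite field the result can be projected into a space of dimension $4d+3$.
\end{itemize}

\section{Parapolar spaces and pre-Mazzocca-Melone sets}
\subsection{The axioms}
In all point-line geometries below, lines have at least three points and two points lie on at most one line. We write $x^\perp$ for the set of points equal or collinear to $x$, and $U^\perp=\bigcap_{x\in U}x^\perp$. A subspace is \emph{singular} if its points are pairwise collinear, and \emph{convex} if it contains $x^\perp\cap y^\perp$ whenever it contains the non-collinear points $x,y$. Polar spaces are non-degenerate and of finite rank at least $2$. A connected geometry is a \emph{parapolar space} if the following hold.
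\begin{itemize}
\item[(PP1)] For every point $x$, the set $x^\perp$ is a subspace.
\item[(PP2)] If $x,y$ are non-collinear and $|x^\perp\cap y^\perp|\geq2$, then the smallest convex subspace containing $x$ and $y$ is a polar space, called a \emph{symp}.
\item[(PP3)] Every line lies in a symp.
\end{itemize}
A polar space is the convex closure of any two of its non-collinear points, so distinct symps meet in a singular subspace \cite[Chapter 13]{Shult}. A parapolar space is \emph{proper} if it has more than one symp. It is \emph{strong} if any two points at distance $2$ lie in a symp. It is \emph{locally connected} if the lines through each point form a connected graph, where $L,M$ are adjacent when $M\subseteq L^\perp$.

A finite polar space of rank $r\geq3$ has \emph{parameters} $(r,q,t)$: its singular subspaces are projective spaces of order $q$, and each singular $(r-2)$-space lies in $t+1$ maximal ones. By the classification of polar spaces \cite{Tits74}, we have $1\leq t\leq q^2$.

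Now let $Q$ be a non-singular quadric of Witt index $r\geq2$ in $\PP^{d+1}(\K)$, with $\K$ a field. Consider a spanning point set $X$ of $\PP^N(\K)$, where $N$ may be infinite, and a family $\Xi$ of $(d+1)$-spaces, the \emph{quadratic spaces}, each meeting $X$ in a copy of $Q$. We call $(X,\Xi)$ a \emph{$Q$-set} if it satisfies the first two Mazzocca-Melone axioms:
\begin{itemize}
\item[(MM1)] Any two points of $X$ lie in a member of $\Xi$.
\item[(MM2)] Distinct members of $\Xi$ meet inside $X$.
\end{itemize}
For split $Q$ these are the \emph{pre-Mazzocca-Melone sets of split type $d$} of \cite{SVM}. We do not assume the third axiom (MM3), by which the tangent spaces to the quadrics through a point span a space of dimension at most $2d$. Together with the lines it contains, a $Q$-set is a strong parapolar space of diameter $2$ with symps $X\cap\xi$, $\xi\in\Xi$; see Lemma~\ref{quad}.

\subsection{Examples}\label{examples}
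The classical proper $Q$-sets are the Segre varieties other than $\mathcal S_{1,1}(\K)$ ($r=2$), the line Grassmannians $\mathcal G_{m,1}(\K)$ with $m\geq4$ ($r=3$), the half-spin variety $\mathcal D_{5,5}(\K)$ ($r=4$), and the variety $\mathcal E_{6,1}(\K)$ ($r=5$). Each of them has singular subspaces lying in no symp. The geometry $\mathsf E_{7,7}$ is strong of diameter $3$, with $r=6$. The geometry $\mathsf E_{8,8}$ is locally connected but not strong, with $r=7$.

Two further examples explain our hypotheses. Two polar spaces of any rank, glued at a point, form a parapolar space that is not locally connected. The line Grassmannian of a polar space of large rank has symps of large rank alongside symps of rank $3$.

\section{Main results}

\textbf{Main Result 1.} \emph{Let $\Delta$ be a finite proper parapolar space all of whose symps have the same parameters $(r,q,t)$, with $r\geq3$.
\begin{itemize}
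\item[$(i)$] If $\Delta$ is locally connected, then $r\leq18$. If $\Delta$ is strong, then $r\leq17$. If $\Delta$ is strong of diameter $2$, then $r\leq16$.
\item[$(ii)$] For each $q$, at most finitely many such $\Delta$, up to isomorphism, are strong of diameter $2$ with $r\geq6$.
\end{itemize}}

\noindent\textbf{Main Result 2.} \emph{Let $Q$ be a non-singular quadric of Witt index at least $2$ in $\PP^{d+1}(\K)$.
\begin{itemize}
\item[$(i)$] There is a proper $Q$-set $(X,\Xi)$ in which every projectivity from one symp onto another, or onto itself, extends to a collineation of the ambient space preserving $X$.
\item[$(ii)$] If $\K$ is infinite, then there is a proper $Q$-set with $N\leq4d+3$.
\end{itemize}
In both cases the set can be chosen so that every singular subspace lies in a symp.}

\medskip
The last property distinguishes these sets from the classical ones, also for small $d$. By Witt's theorem, the automorphism group in $(i)$ is transitive on points, on ordered pairs of distinct collinear points, and on ordered pairs of non-collinear points.

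A split quadric of dimension $d$ has Witt index $\lfloor d/2\rfloor+1$. So the two results combine as follows.

\medskip\noindent\textbf{Main Corollary.} \emph{For $d\geq32$, a proper pre-Mazzocca-Melone set of split type $d$ exists in some finite-dimensional projective space over $\K$ if and only if $\K$ is infinite. Over a given finite field there are, up to projective equivalence, at most finitely many proper pre-Mazzocca-Melone sets of split type with $d\geq10$ and $N<\infty$.}

\begin{rem}\rm
We do not claim that the constants $18,17,16$ are sharp. We expect the true values to be $7,6,5$, attained by $\mathsf E_{8,8}$, $\mathsf E_{7,7}$ and $\mathsf E_{6,1}$. Main Result 1$(ii)$ gives the last of these up to finitely many exceptions for each $q$.
\end{rem}

Section~\ref{prelim} sets up the tower of residues, and Section~\ref{non} proves Main Result 1. Sections~\ref{exist} and~\ref{proj}, which are independent of these, prove Main Result 2.

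\section{General preliminary results for residues}\label{prelim}
Let $\Delta$ be as in Main Result 1. Put $P_0=0$ and, for $i\geq1$,
$$P_i=\frac{q^i-1}{q-1}\,(q^{i-1}t+1),\qquad R_i=q^{2i-2}t.$$
A polar space with parameters $(i,q,t)$ has $P_i$ points, of which $R_i$ are not collinear to a given one. Two non-collinear points have $P_{i-1}$ common neighbours. We have $P_i=1+qP_{i-1}+R_i$, and
\begin{equation}\label{PR}
1<P_i/R_i\leq(2-2^{1-i})(1+2^{1-i})\leq\tfrac94 .
\end{equation}

Call a singular subspace $U$ \emph{good} if it is a non-maximal singular subspace of some symp, and any two non-collinear points of $U^\perp$ lie in a symp. Its \emph{level} is $r-1-\dim U\geq1$. Lines are always good. Points are good if $\Delta$ is strong, and the empty set is good if $\Delta$ is strong of diameter $2$.

\begin{lemma}\label{insymp}
If $U$ is good and $p\in U^\perp$, then some symp contains $U$ and $p$.
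\end{lemma}
\begin{proof}
Let $S$ be a symp containing $U$, and assume $p\notin S$. The set $U^\perp\cap S$ contains two non-collinear points. By convexity, one of them, say $y$, is not collinear to $p$. As $U$ is good, $p$ and $y$ lie in a symp, and this symp contains $U$ by convexity.
\end{proof}

Let $U$ be good of level $i$. By the lemma, the subspaces $\<U,p\>$ with $p\in U^\perp\setminus U$ are projective spaces of dimension $\dim U+1$. They are the vertices of a graph $\Gamma(U)$, the \emph{residue} of $U$, in which distinct vertices $\<U,p\>$ and $\<U,p'\>$ are adjacent if $p$ and $p'$ are collinear. This is well defined by (PP1).

Each symp through $U$ contains $P_i$ vertices. Two non-adjacent vertices lie in a unique symp. It contains all their common neighbours, so there are $P_{i-1}$ of these. If $i\geq2$, then $\Gamma(U)$ is therefore connected, and each of its vertices is good of level $i-1$.

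\begin{lemma}\label{regular}
Let $U$ be good of level $i\geq2$, and let $W$ be a vertex of $\Gamma(U)$. The graph induced on the neighbours of $W$ is obtained from $\Gamma(W)$ by replacing every vertex with a clique of size $q$. The graph $\Gamma(U)$ is regular, and it is strongly regular if $i\geq3$.
\end{lemma}
\begin{proof}
A vertex of $\Gamma(W)$ has dimension $\dim U+2$, so it contains exactly $q$ vertices of $\Gamma(U)$ besides $W$. This gives the first assertion.

Let $W'$ be adjacent to $W$. A neighbour of $W$ that is neither equal nor adjacent to $W'$ lies with $W'$ in a unique symp, and that symp contains $W$. Each symp through $W$ and $W'$ contains $qR_{i-1}$ such neighbours. Their total number is thus symmetric in $W$ and $W'$, so $W$ and $W'$ have the same valency. Hence $\Gamma(U)$ is regular.

If $i\geq3$, then $\Gamma(W)$ is regular too. So the number of common neighbours of $W$ and $W'$ depends only on $W$, and likewise only on $W'$. By connectivity it is constant.
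\end{proof}

From now on, $U_h$ is a good subspace of level $h\geq6$ \emph{contained in at least two symps}. Choose a chain $U_h\subset U_{h-1}\subset\cdots\subset U_1$, with $U_{i-1}$ a vertex of $\Gamma(U_i)$. Let $v_i$ be the number of vertices of $\Gamma(U_i)$, let $s_i$ be the number of symps through $U_i$, and put $\sigma_i=\frac49s_i$.

\begin{lemma}\label{growth}
For $2\leq i\leq h$ we have
\begin{gather}
v_i=1+qv_{i-1}+R_is_{i-1},\qquad P_is_i=v_is_{i-1},\label{rec}\\
R_is_{i-1}\leq v_i\leq P_is_{i-1},\qquad s_i\leq s_{i-1}^2,\qquad\sigma_i\geq\sigma_{i-1}^2.\label{ineq}
\end{gather}
Moreover, $v_i>P_i$ for $1\leq i\leq h$, and $\sigma_i\geq q^{2^{i-2}}$ for $3\leq i\leq h$.
\end{lemma}
\begin{proof}
The vertex $U_{i-1}$ of $\Gamma(U_i)$ has $qv_{i-1}$ neighbours, and the symps through it partition its non-neighbours into sets of size $R_i$. This is the first equation. By regularity, every vertex then lies in exactly $s_{i-1}$ symps. Counting incident vertex-symp pairs gives the second equation.

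By Lemma~\ref{insymp}, adjacent vertices also lie in a common symp. So $v_i\leq P_is_{i-1}$, and the other inequalities in (\ref{ineq}) follow from (\ref{PR}) and (\ref{rec}). Since $s_h>1$, we obtain $s_i>1$ for all $i$. Distinct symps meet in a singular subspace, so $v_i>P_i$.

Finally, take a symp $S\supseteq U_4$ and a vertex $W$ of $\Gamma(U_4)$ not in $S$. The $s_3$ symps through $W$ cover the $P_4$ vertices in $S$. Each meets $S$ in a singular subspace, and so covers at most $(q^4-1)/(q-1)$ of them. Hence $s_3\geq q^3+1$, which gives $\sigma_3\geq q^2$. Now apply (\ref{ineq}).
\end{proof}

It is convenient to put $z_i=q^2v_i$ and $m_i=qR_{i+1}s_i$. Then (\ref{rec}) becomes
\begin{equation}\label{zm}
z_i=q^2+qz_{i-1}+qm_{i-1},\qquad P_im_i=z_im_{i-1}\qquad(2\leq i\leq h).
\end{equation}
For $i\geq3$, the parameters of the strongly regular graph $\Gamma(U_i)$ satisfy
\begin{equation}\label{param}
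k=qv_{i-1},\qquad\lambda=z_{i-2}+q-1,\qquad\mu=P_{i-1},\qquad k-\lambda-1=m_{i-2}.
\end{equation}
We use the following standard facts \cite[Chapter 1]{BVM}. As $k>2\mu>0$, the graph is primitive and is not a conference graph. So its non-principal eigenvalues are integers $\theta>0$ and $\tau\leq-2$, and
\begin{equation}\label{eig}
\theta+\tau=\lambda-\mu,\qquad\theta\tau=\mu-k,\qquad k-\lambda-1=-(\theta+1)(\tau+1).
\end{equation}

\section{The cases of non-existence}\label{non}
\subsection{A divisibility condition}
In this section, $k,\lambda,\mu,\theta,\tau$ refer to the top graph $\Gamma(U_h)$, so that $\mu=P_{h-1}$. We put
$$n=\theta-\tau,\qquad F(T)=(T+1)(T^2-\mu)(T^2+T-\mu).$$
All congruences are modulo $n$. By (\ref{param}) and (\ref{eig}),
\begin{equation}\label{nlower}
n>\theta+\tau>z_{h-2}-\mu .
\end{equation}

\begin{lemma}\label{res}
Let $G\in\Z[T]$ satisfy $G(\tau)\equiv0$. Then $n$ divides the integer $\prod_\omega G(\omega)$, where $\omega$ runs over the five roots of $F$.
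\end{lemma}
\begin{proof}
The adjacency matrix has trace $0$, and $\theta\equiv\tau$. Hence $k+(v_h-1)\tau\equiv0$. By (\ref{eig}) we have $k\equiv\mu-\tau^2$ and $k-\lambda-1\equiv-(\tau+1)^2$. Using $\mu(v_h-1)=k\mu+k(k-\lambda-1)$, we find
$$0\equiv\mu\bigl(k+(v_h-1)\tau\bigr)\equiv k\bigl(\mu+\mu\tau-\tau(\tau+1)^2\bigr)\equiv F(\tau).$$
The product in the statement is the resultant of $F$ and $G$. It lies in the ideal $(F,G)$ of $\Z[T]$, so substituting $T=\tau$ shows that $n$ divides it.
\end{proof}

To obtain a suitable $G$, we solve (\ref{zm}) for $z_{i-1}$ and $m_{i-1}$ and clear denominators. Define polynomials in $\Z[T]$ by
$$A_0=2T+\mu+1-q,\qquad B_0=(T+1)^2,\qquad C_0=1,$$
and, for $j=0,1,2$,
$$B_{j+1}=qP_{h-2-j}B_jC_j,\qquad A_{j+1}=A_j^2-q^2A_jC_j+B_{j+1},\qquad C_{j+1}=qA_jC_j .$$
They depend only on $q$, $t$ and $h$.

\begin{lemma}\label{back}
For $0\leq j\leq3$, we have $C_j(\tau)z_{h-2-j}\equiv A_j(\tau)$ and $C_j(\tau)m_{h-2-j}\equiv-B_j(\tau)$.
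\end{lemma}
\begin{proof}
For $j=0$ this follows from (\ref{param}), (\ref{eig}) and $\theta\equiv\tau$. Assume it for some $j\leq2$, put $i=h-2-j\geq2$, and evaluate all polynomials at $\tau$. By (\ref{zm}),
$$A_jm_{i-1}\equiv C_jz_im_{i-1}=P_iC_jm_i\equiv-P_iB_j .$$
Multiplying by $qC_j$ gives $C_{j+1}m_{i-1}\equiv-B_{j+1}$. Then
$$C_{j+1}z_{i-1}=A_jC_j(z_i-q^2-qm_{i-1})\equiv A_j^2-q^2A_jC_j+B_{j+1}=A_{j+1},$$
which completes the induction.
\end{proof}

The next lemma will show both that our resultants are small and that they do not vanish.

\begin{lemma}\label{real}
Every root $\omega$ of $F$ is real and satisfies
$$0<C_3(\omega)\leq(2q\mu)^7,\qquad P_2<A_3(\omega)/C_3(\omega)\leq2\mu,\qquad B_3(\omega)\geq0 .$$
\end{lemma}
\begin{proof}
The roots of $F$ are real, with $-\sqrt\mu-1<\omega\leq\sqrt\mu$. Since $h\geq6$, we have $\mu>q^8t$, and so $\sqrt\mu>q^4\geq16$. Write $a_j=A_j(\omega)/C_j(\omega)$ and $b_j=B_j(\omega)/C_j(\omega)$. We show by induction on $j\leq3$ that $C_j(\omega)>0$ and
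\begin{equation}\label{ab}
\tfrac34\mu q^{-j}-2q\leq a_j\leq2\mu,\qquad0\leq b_j\leq2a_j .
\end{equation}
The lower bound implies $a_j>\frac34q^5t-2q\geq5q^2t>P_2>q^2$.

For $j=0$ we have $\frac34\mu\leq\mu-3\sqrt\mu\leq a_0\leq2\mu$ and $0\leq b_0\leq(\sqrt\mu+1)^2\leq\frac32\mu\leq2a_0$. Assume the claim for some $j\leq2$. Then $C_{j+1}(\omega)=qa_jC_j(\omega)^2>0$, and
$$b_{j+1}=P_{h-2-j}\,b_j/a_j,\qquad a_{j+1}=a_j/q-q+b_{j+1}.$$
Thus $0\leq b_{j+1}\leq2P_{h-2}<\mu$, which yields both bounds on $a_{j+1}$. Also $b_{j+1}\leq a_{j+1}$, because $a_j>q^2$. This proves (\ref{ab}).

Finally, $C_{j+1}(\omega)\leq2q\mu\,C_j(\omega)^2$ and $C_0=1$, so $C_3(\omega)\leq(2q\mu)^7$.
\end{proof}

\begin{cor}\label{key}
If $z_{h-5}>2\mu$, then $n\leq(2q\mu)^{35}z_{h-5}^5$.
\end{cor}
\begin{proof}
Put $G=z_{h-5}C_3-A_3$. Then $G(\tau)\equiv0$ by Lemma~\ref{back}. By Lemma~\ref{real}, we have $0<G(\omega)\leq(2q\mu)^7z_{h-5}$ for every root $\omega$ of $F$. Now apply Lemma~\ref{res}.
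\end{proof}

\subsection{Residues of level at least 17}

\begin{prop}\label{seventeen}
A good subspace contained in at least two symps has level at most $16$.
\end{prop}
\begin{proof}
Otherwise, since $s_{17}>1$, we may assume $h=17$. Put $\sigma=\sigma_{11}$, so that $\sigma\geq q^{512}$ by Lemma~\ref{growth}. From (\ref{PR}), (\ref{ineq}) and $t\leq q^2$ we get
$$2q\mu\leq\tfrac92q^{33}\leq q^{36},\qquad\sigma<z_{12}\leq q^2P_{12}s_{11}\leq\tfrac{81}{16}q^{26}\sigma\leq q^{36}\sigma .$$
In particular $z_{12}>2\mu$, and Corollary~\ref{key} gives
$$n\leq q^{36\cdot35}(q^{36}\sigma)^5=q^{1440}\sigma^5 .$$
On the other hand,
$$z_{15}\geq q^2R_{15}s_{14}=R_{16}s_{14}\geq\mu\sigma_{14}\geq\mu\sigma^8,$$
so $n>\mu(\sigma^8-1)\geq\sigma^8$ by (\ref{nlower}). Hence $\sigma\leq q^{480}$, a contradiction.
\end{proof}

We can now prove Main Result 1$(i)$. If $\Delta$ is strong of diameter $2$, apply Proposition~\ref{seventeen} to the empty set, which has level $r$.

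In general, $\Delta$ is connected and proper, so by (PP3) some point $x$ lies in two symps $S,S'$. If $\Delta$ is strong, apply the proposition to $x$, which has level $r-1$.

Suppose that $\Delta$ is locally connected. Some line of $S'$ through $x$ is not in $S$. So there are lines $L\subseteq S$ and $M\not\subseteq S$ through $x$ with $M\subseteq L^\perp$. By Lemma~\ref{insymp}, there is a symp containing $L$ and a point of $M\setminus S$. The proposition therefore applies to $L$, which has level $r-2$.

\subsection{Residues of level at least 6}
Here we also need Neumaier's claw bound \cite{Neu}, see also \cite[Section 8.6]{BVM}: \emph{a primitive strongly regular graph with integral eigenvalues $\theta>\tau$ and with $\mu\notin\{\tau^2,\tau^2+\tau\}$ satisfies $\theta+1\leq\frac12\tau(\tau+1)(\mu+1)$.}

\begin{prop}\label{six}
If a good subspace of level at least $6$ lies in at least two symps, then the size of its residue is bounded in terms of $q$.
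\end{prop}
\begin{proof}
Write $f\ll g$ if $f/g$ is bounded above in terms of $q$. A symp through $U_1$ is determined by two vertices of $\Gamma(U_1)$, so $s_1\leq v_1^2$. By (\ref{ineq}) and Proposition~\ref{seventeen}, it therefore suffices to show $v_1\ll1$. For this we may take $h=6$ and assume $z_1>2\mu=2P_5$. Then (\ref{ineq}), (\ref{nlower}) and Corollary~\ref{key} give
\begin{equation}\label{45}
v_2^4\ll s_1^4\ll s_3\leq z_4<n+\mu\ll v_1^5 .
\end{equation}
Let $\theta'>\tau'$ be the non-principal eigenvalues of $\Gamma(U_3)$. We distinguish two cases.

\textbf{Case 1: $P_2\notin\{\tau'^2,\tau'^2+\tau'\}$.} The claw bound gives $\theta'\ll\tau'^2$. By (\ref{param}) and (\ref{eig}), we have $\theta'>z_1-P_2>v_1$ and $\theta'|\tau'|<qv_2$. Hence $v_1^3<\theta'^3\ll\theta'^2\tau'^2\ll v_2^2$. With (\ref{45}) this yields $v_1^6\ll v_1^5$, so $v_1\ll1$.

\textbf{Case 2: $P_2\in\{\tau'^2,\tau'^2+\tau'\}$.} Put $b=-\tau'-1>0$ and $c=P_2+\tau'-q<P_2$. For given $q$ these take finitely many values. By (\ref{param}) and (\ref{eig}), we have $m_1=b(\theta'+1)=b(z_1-c)$. So Lemma~\ref{back} shows that
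$$G=B_3+b(A_3-cC_3)$$
satisfies $G(\tau)\equiv0$. By Lemma~\ref{real}, $G$ is positive at every root of $F$. For given $q$ there are finitely many possibilities for $F$ and $G$, so Lemma~\ref{res} gives $n\ll1$. Hence $v_1\leq z_4<n+\mu\ll1$.
\end{proof}

Applied to the empty set, Proposition~\ref{six} bounds the number of points of $\Delta$. This completes the proof of Main Result 1.

\section{Constructing sets of arbitrary rank}\label{exist}
Let $Q$ be as in Main Result 2, with Witt index $r$. Let $X$ be a spanning point set of a projective space $\Pi$ over $\K$. A subspace contained in $X$ is \emph{singular}, and two points are \emph{collinear} if they lie in a singular subspace. A \emph{wedge} is a subspace $\eta$ of finite dimension at least $1$ such that $X\cap\eta$ is the union of two distinct hyperplanes of $\eta$.

Let $\Xi$ be a family consisting of wedges and of quadratic spaces (that is, $(d+1)$-spaces meeting $X$ in a copy of $Q$). From now on, these two terms refer to members of $\Xi$. We call $(X,\Xi)$ a \emph{partial $Q$-set} if the following hold.
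\begin{itemize}
\item[(Q1)] Any two non-collinear points of $X$ lie in a member of $\Xi$.
\item[(Q2)] Distinct members of $\Xi$ meet inside $X$.
\item[(Q3)] Every finite-dimensional singular subspace lies in a quadratic space.
\end{itemize}
By (Q3), all singular subspaces have dimension less than $r$. A partial $Q$-set without wedges is called \emph{complete}; it is then a $Q$-set.

Every member of $\Xi$ meets $X$ in the zero set of a quadratic form. So, by (Q1), a line with three points in $X$ is singular. The next lemma is the Quadrangle Lemma of \cite{SVM} together with its first consequence. We check that wedges do not affect the argument.

\begin{lemma}\label{quad}
Assume {\rm(Q1)} and {\rm(Q2)}. If $x,y\in X$ are non-collinear, then the member of $\Xi$ containing them contains $x^\perp\cap y^\perp$. Moreover, {\rm(PP1)} holds.
\end{lemma}
\begin{proof}
Let $p\in x^\perp\cap y^\perp$ and $c\in\<x,y\>\setminus X$. In the plane $\<p,x,y\>$, take a line through $c$ other than $\<x,y\>$ and $\<c,p\>$. It meets $\<p,x\>$ and $\<p,y\>$ in non-collinear points. The member through these contains $c$, so by (Q2) it is the member through $x,y$. That member therefore contains the whole plane.

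Next, let $x$ be collinear to two points of a singular line but not to a third point $y$ of it. The first part puts the line in the member through $x,y$. There collinearity is expressed by the vanishing of a bilinear form, which is a contradiction.
\end{proof}

In particular, pairwise collinear points span a singular subspace. Call a subspace $D$ of $\Pi$ \emph{closed} if every member of $\Xi$ either lies in $D$ or meets $D$ inside $X$. By (Q2), the members of $\Xi$ are closed.

\begin{lemma}[The Gluing Lemma]
Let $(X_1,\Xi_1)$ and $(X_2,\Xi_2)$ be partial $Q$-sets in subspaces $\Pi_1$ and $\Pi_2$ of a projective space. Suppose that $D=\Pi_1\cap\Pi_2$ is closed for $(X_1,\Xi_1)$, and that $X_1\cap D=X_2\cap D$. Then $X=X_1\cup X_2$ is a partial $Q$-set. Its members are those of $\Xi_2$, those of $\Xi_1$ not contained in $D$, and certain new wedges, each of which meets $\Pi_1$ and $\Pi_2$ inside $X$.
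\end{lemma}
\begin{proof}
Note that $X\cap\Pi_i=X_i$. The retained members satisfy (Q2), because $D$ is closed for $(X_1,\Xi_1)$. They cover all non-collinear pairs within $X_1$ or within $X_2$.

Let $x_i\in X_i\setminus D$ for $i=1,2$. The line $\<x_1,x_2\>$ has no further point in $\Pi_1\cup\Pi_2$, so $x_1$ and $x_2$ are non-collinear. Hence every singular subspace lies in $X_1$ or $X_2$, which gives (Q3). It also follows that $S=x_1^\perp\cap x_2^\perp$ lies in $D$.

Suppose that $S$ contained two non-collinear points. The member of $\Xi_1$ through them would lie in $D$, as $D$ is closed, and would contain $x_1$ by Lemma~\ref{quad}. This is impossible, so $S$ is a singular subspace by (PP1). Put $\eta(x_1,x_2)=\<x_1,x_2,S\>$. This space meets $\Pi_i$ in the singular subspace $\<x_i,S\>$, and so it is a wedge. We take these spaces as the new wedges. Then (Q1) holds, and it remains to verify (Q2) for two new wedges.

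First, if $y_i\in\<x_i,S\>\setminus S$ for $i=1,2$, then $S\subseteq y_1^\perp\cap y_2^\perp$, and so $\eta(x_1,x_2)\subseteq\eta(y_1,y_2)$. The roles of the two pairs can now be exchanged, so equality holds.

Now let $\eta(x_1,x_2)$ and $\eta(y_1,y_2)$ be any two new wedges sharing a point $c\notin X$. By the previous paragraph, we may assume that $c$ lies on both $\<x_1,x_2\>$ and $\<y_1,y_2\>$. Choose representing vectors with $x_1+x_2=y_1+y_2$, and put $u=x_1-y_1=y_2-x_2$. If $u=0$, then the wedges coincide. Otherwise $u$ represents a point of $D$, which is a third point on each line $\<x_i,y_i\>$. If this point were not in $X$, then the member of $\Xi_1$ through $x_1,y_1$ would lie in $D$, contradicting $x_1\notin D$. So it is in $X$, and both lines are singular. Hence $u\in S$ and $y_i\in\<x_i,S\>\setminus S$, and again the wedges coincide.
\end{proof}

Let $\eta$ be a wedge of a partial $Q$-set in $\Pi$, with $X\cap\eta=H\cup H'$. By (Q3), we have $\dim H=\ell-1$ with $1\leq\ell\leq r$. Take mutually orthogonal hyperbolic pairs $(e_1,f_1),\ldots,(e_r,f_r)$ for $Q$. Then $\<f_1,e_1,\ldots,e_\ell\>$ meets $Q$ in two distinct hyperplanes. So, in a larger projective space, there is a $(d+1)$-space $\xi$ with $\xi\cap\Pi=\eta$, carrying a copy of $Q$ that meets $\eta$ in $H\cup H'$. Apply the Gluing Lemma with $\Pi_1=\Pi$ and $\Xi_2=\{\xi\}$. This replaces $\eta$ by $\xi$ and creates new wedges. We call it \emph{filling} $\eta$.

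Gluings can be iterated transfinitely. At a limit stage we take the union of the ambient spaces and of the point sets, with those members that are present at all sufficiently late stages. In our iterations, no points are added to an earlier ambient space, quadratic spaces persist, and a wedge persists until it is filled. The axioms only concern finite-dimensional subspaces, so they pass to the limit.

\begin{lemma}\label{complete}
Every partial $Q$-set extends to a complete one, in such a way that closed subspaces containing no wedge remain closed.
\end{lemma}
\begin{proof}
Fill all wedges one after another, and repeat this for countably many rounds. No wedge is left in the union. A member created by filling $\eta$ meets the previous ambient space either in $\eta$ or inside $X$. A closed subspace containing no wedge meets $\eta$ inside $X$, so it stays closed and still contains no wedge.
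\end{proof}

Gluing two copies of $Q$ along $D=\emptyset$ and completing already gives a proper $Q$-set. We make it homogeneous by the usual back-and-forth method. A \emph{partial automorphism} of a complete set $(X,\Xi)$ is a projectivity $\varphi:D\to D'$ between closed subspaces with $\varphi(X\cap D)=X\cap D'$.

\begin{prop}
Main Result~{\rm2}$(i)$ holds.
\end{prop}
\begin{proof}
Let $\varphi:D\to D'$ be a partial automorphism of a complete set in $\Pi$. Extend $\varphi$ to a projectivity $\psi$ of $\Pi$ onto a new space $\Pi^*$ with $\Pi^*\cap\Pi=D'$, and transport $(X,\Xi)$ to $\Pi^*$ by $\psi$. Apply the Gluing Lemma with $\Pi_1=\Pi^*$ and $\Pi_2=\Pi$. As $D'$ is closed on both sides, the space $\Pi^*$ and all closed subspaces of $\Pi$, including $\Pi$ itself, are closed in the result. They contain no wedge, so they remain closed after completion. Thus $\varphi$ extends to a partial automorphism $\psi$ of a larger complete set, with domain $\Pi$, and all earlier partial automorphisms survive.

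By transfinite iteration we can do this for any set of partial automorphisms; call this a round. Start from a proper complete set, and carry out countably many rounds. In each round, treat all projectivities between the symps then present, as well as the inverses of the maps produced in the previous round. Every projectivity between symps of the union is then extended alternately forwards and backwards. The union of these extensions is a collineation of the whole space preserving the point set.
\end{proof}

\section{Projection into a finite-dimensional space}\label{proj}
Let $\K$ be infinite, of cardinality $\kappa$. By a \emph{cone} we mean an algebraic subset of a finite-dimensional vector subspace, defined by homogeneous equations over $\K$. Its dimension is taken over the algebraic closure.

\begin{lemma}\label{avoid}
Let $Z$ be a set of vectors that is closed under scalar multiplication and is covered by fewer than $\kappa$ cones of dimension at most $M$. Let $\pi:V'\to\K^M$ be a linear map on a subspace $V'$, with no non-zero vector of $Z$ in its kernel. Then, for every vector $e\notin V'$, the map $\pi$ extends to $V'+\K e$ with the same property.
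\end{lemma}
\begin{proof}
We must choose $\pi(e)$ different from $-\pi(w)$ for all $w\in V'$ with $w+e\in Z$. Distinct vectors of $e+V'$ are not proportional, so each cone meets $e+V'$ in dimension less than $M$. The forbidden values therefore lie in the zero sets of fewer than $\kappa$ non-zero polynomials on $\K^M$. Choose the coordinates of $\pi(e)$ one at a time, so that none of these polynomials becomes identically zero. This is possible because each polynomial excludes only finitely many values at each step.
\end{proof}

\begin{prop}
Main Result~{\rm2}$(ii)$ holds.
\end{prop}
\begin{proof}
Start from two copies of $Q$ glued along $\emptyset$. There are at most $\kappa$ wedges at the start, and each filling creates at most $\kappa$ more. By the usual enumeration of $\kappa\times\kappa$, a completion can be arranged as a chain $(X_\alpha,\Xi_\alpha)$, $\alpha<\kappa$, with at most one filling per step. Each stage then has fewer than $\kappa$ quadratic spaces. We identify point sets with the corresponding sets of vectors, including $0$. Let $V_\alpha$ be the span of $X_\alpha$, let $\Sigma_\alpha$ be the union of the members of $\Xi_\alpha$, and put $Z_\alpha=\Sigma_\alpha+\Sigma_\alpha$.

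By (Q1) and (Q3), $\Sigma_\alpha$ is the union of $X_\alpha+X_\alpha$ and the quadratic spaces. The cone over $Q$ has dimension $d+1$. Hence $\Sigma_\alpha$ is covered by fewer than $\kappa$ cones of dimension at most $2d+2$, and $Z_\alpha$ by fewer than $\kappa$ cones of dimension at most $4d+4$.

We claim that $Z_{\alpha+1}\cap V_\alpha=Z_\alpha$. Suppose that this step fills $\eta$ by $\xi$, and let $u,u'\in\Sigma_{\alpha+1}$ with $u+u'\in V_\alpha$. If $u,u'\in V_\alpha$, then $u,u'\in\Sigma_\alpha$, since the new members meet $V_\alpha$ in $\eta$ or inside $X_\alpha$. Otherwise neither lies in $V_\alpha$, so each lies in $\xi$ or in a new wedge. Thus $u=x+p$ and $u'=x'+p'$, with $x,x'\in X_\alpha$ and $p,p'\in\xi$. Now $p+p'\in\xi\cap V_\alpha=\eta\subseteq\Sigma_\alpha$ and $x+x'\in\Sigma_\alpha$. The claim follows.

Each step adds finitely many dimensions. By the claim and Lemma~\ref{avoid}, we can therefore construct compatible linear maps $V_\alpha\to\K^{4d+4}$ whose kernels contain no non-zero vector of $Z_\alpha$. We start from the zero subspace and take unions at limit stages. Let $\pi$ be the union of these maps, and $(X,\Xi)$ the complete set obtained from the chain.

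The difference of two vectors lying in quadratic spaces belongs to some $Z_\alpha$. So $\pi$ is injective on the union of all quadratic spaces. It follows that $\pi(\xi)\cap\pi(X)=\pi(\xi\cap X)$ and $\pi(\xi)\cap\pi(\xi')=\pi(\xi\cap\xi')$ for all $\xi,\xi'\in\Xi$. The image is thus a proper $Q$-set spanning a subspace of $\PP^{4d+3}(\K)$, with the same point-line geometry as $X$. In particular, all its singular subspaces lie in symps.
\end{proof}

\begin{rem}\rm
The tangent spaces of this $Q$-set have dimension at most $4d+3$. So if the bound $2d$ in (MM3) is replaced by $4d+3$, then the three Mazzocca-Melone axioms have proper models of split type $d$ for every $d\geq2$, over every infinite field.
\end{rem}

\end{document}
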